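# Model-space decompositions of Toeplitz kernels in $H^p$: arbitrary inner factors and uncomplemented kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Câmara, Malheiro and Partington proved a decomposition $\ker T_g=\ker T_{\theta g}\oplus wK_\theta$ in $H^p$ for finite Blaschke products $\theta$. We extend it to arbitrary inner functions under a Carleson condition and a corona condition. These conditions are automatic for finite Blaschke products and necessary when $T_{\theta g}$ is surjective. We then show that finite Blaschke products are the only inner functions for which a decomposition always exists. If $p\ne2$ and $\theta$ is any other inner function, $\ker T_{\theta g}$ need not even be complemented in $\ker T_g$. The same construction shows that the Hitt–Hayashi representation of Toeplitz kernels fails for every $p\neq2$, whatever multiplier is allowed.

## 1. Introduction

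Let $1<p<\infty$ and $1/p+1/q=1$. Let $H^p\subset L^p=L^p(\mathbb R)$ be the Hardy space of the upper half-plane $\mathbb C^+$, let $N^+$ be the Smirnov class, and let $P_+$ be the Riesz projection. For nonzero $g\in L^\infty$ put $T_gf=P_+(gf)$, so that
$$\ker T_g=\{f\in H^p:\overline{gf}\in H^p\}.$$
For inner $\theta$, the model space is $K_\theta=\ker T_{\bar\theta}\subset H^p$. An element of a Toeplitz kernel $K$ is *maximal* if every Toeplitz kernel containing it contains $K$.

We study the decomposition
$$\ker T_g=\ker T_{\theta g}\oplus wK_\theta. \tag{1}$$

### Known results

Câmara, Malheiro and Partington [CMP, Theorem 6.7] proved (1) when $\theta$ is a finite Blaschke product and $\ker T_{\theta g}\ne\{0\}$. Their multiplier is $w=(z-z_1)\varphi$, where $\theta(z_1)=0$ and $\varphi$ is maximal in $\ker T_{\theta g}$. For general $\theta$ they obtained an inclusion [CMP, Theorem 6.4], which becomes an equality in the classical case $K_{I\theta}=K_I\oplus IK_\theta$.

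For $p=2$, later work describes multipliers between Toeplitz kernels [CP1], and maximal functions and model-space representations of kernels and subkernels [CCD1, CCD2]. To my knowledge, the theorem of [CMP] has remained the best result on (1); see also the survey [CP2, §5].

For $p=2$, Hayashi [Ha] and Hitt [Hi] showed that every nontrivial Toeplitz kernel has the form $wK_\Theta$, with $w$ an extremal function. For $p\ne2$, Hartmann and Seip [HS] proved one-sided estimates for division by the extremal function and showed that the opposite estimates can fail. This does not exclude other multipliers. Dyakonov [Dy] represented Toeplitz kernels in $H^p$ as multiples of intersections $K_{B_1}\cap B_2H^p$.

### New results

**Theorem 1.** *Let $\theta$ be any nonconstant inner function, let $g\in L^\infty$, let $w$ be measurable, and put $h=\overline{\theta gw}$. The following are equivalent.*

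*(a) $w,h\in N^+$, $\;wK_\theta\subset L^p$, and $\inf_{\mathbb C^+}(|\theta|+|h|)>0$.*

*(b) The decomposition (1) holds, and $K_\theta\subset\operatorname{ran}T_{\theta g}$.*

*In this case $\alpha h+\beta\theta=1$ for some $\alpha,\beta\in H^\infty$, and the projection onto $wK_\theta$ in (1) is $f\mapsto w\,T_{\bar\alpha\theta g}f$.*

In particular, (a) is necessary and sufficient for (1) when $T_{\theta g}$ is surjective.

Theorem 1 contains both known cases. If $w=(z-z_1)\varphi$ with $\varphi$ maximal, then $h$ is outer (see §2). Condition (a) is then automatic for a finite Blaschke product, because $(x+i)K_\theta\subset L^\infty$ and $\{|\theta|\le\frac12\}$ is compact in $\mathbb C^+$. If $\theta g=\bar I$ and $w=I$, then $h=1$.

There is also a sufficient condition on the symbol alone. Identify $\hat{\mathbb R}=\mathbb R\cup\{\infty\}$ with the unit circle through $b(z)=(z-i)/(z+i)$, and let
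$$\sigma(\theta)=\{\xi\in\hat{\mathbb R}:\liminf_{z\to\xi}|\theta(z)|=0\}.$$
This compact set is empty exactly when $\theta$ is a finite Blaschke product.

**Corollary 2.** *Let $\theta$ be a nonconstant inner function with $\ker T_{\theta g}\ne\{0\}$. Suppose that, on a neighbourhood of $\sigma(\theta)$, the function $\theta g$ agrees a.e. with a zero-free Hölder function on $\hat{\mathbb R}$. Then (1) holds with $w=(z-i)\varphi$ for some maximal $\varphi\in\ker T_{\theta g}$.*

The main theorem shows how completely the decomposition can fail without such hypotheses.

**Theorem 3.** *Let $p\neq2$, and let $\theta$ be any inner function that is not a finite Blaschke product. There is a unimodular $g$ such that $K=\ker T_{\theta g}$ has the following properties.*

*(i) $K$ is not complemented in $\ker T_g$, and hence not in $H^p$.*

*(ii) $K\ne wK_\Theta$ for every measurable $w$ and every inner $\Theta$.*

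*(iii) If $p<2$, no bounded operator maps $L^p$ onto $K$. In particular, $K$ is not isomorphic as a Banach space to any model space in $H^p$, and is not a finite sum $w_1K_{\Theta_1}+\dots+w_mK_{\Theta_m}$.*

Together with a separate argument for $p=2$, this turns the theorem of [CMP] into a characterisation.

**Theorem 4.** *Let $1<p<\infty$ and let $\theta$ be a nonconstant inner function. The following are equivalent.*

*(a) $\theta$ is a finite Blaschke product.*

*(b) For every nonzero $g\in L^\infty$ with $\ker T_{\theta g}\neq\{0\}$, (1) holds for some $w$.*

*If $p\ne2$, they are also equivalent to:*

*(c) $\ker T_{\theta g}$ is complemented in $\ker T_g$ for every $g\in L^\infty$.*

To prove Theorem 3 we construct badly complemented spaces of rational functions (§4) and place all of them inside one Toeplitz kernel (§5). The norm used in §4 is modelled on Rosenthal's diagonal subspaces of $\ell^2\oplus\ell^p$ [Ro]. The corona argument in §3 adapts Fuhrmann's invertibility criterion [Fu] to unbounded symbols. At the end we also answer the orthogonality question of [CMP, Remark 6.8].

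## 2. Preliminaries

We use the following standard facts; see [Ga] for Hardy space theory.

* $N^+\cap L^p=H^p$.
* A multiplication operator that maps a closed subspace of $L^p$ into $L^p$ is bounded, by the closed graph theorem.
* $P_\theta=\theta(1-P_+)\bar\theta P_+$ is a bounded projection of $L^p$ onto $K_\theta$.
* $K_\theta$ is invariant under $k\mapsto\theta\bar k$ and under $T_{\bar\alpha}$ for $\alpha\in H^\infty$.
* If $I$ is inner and $O^{\pm1}\in H^\infty$, then $\ker T_{\bar I\bar O/O}=OK_I$.

For $\lambda\in\mathbb C^+$ put
$$k_\lambda=\frac1{z-\bar\lambda},\qquad k^\theta_\lambda=(1-\overline{\theta(\lambda)}\theta)k_\lambda\in K_\theta.$$

**Maximal functions.** A nonzero $\varphi\in\ker T_u$ is maximal if and only if $\psi=\overline{u\varphi}$ is outer (cf. [CP1, Theorem 2.2]). Indeed, suppose $\psi$ is outer, $\varphi\in\ker T_v$ and $f\in\ker T_u$. Then $\overline{vf}=\overline{v\varphi}\,\overline{uf}/\psi\in N^+\cap L^p$, so $f\in\ker T_v$. If instead the inner part $I$ of $\psi$ is nonconstant, then $\ker T_{Iu}$ contains $\varphi$ but does not contain $I\varphi\in\ker T_u$.

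**Multipliers.** Let $\theta$ be nonconstant and $h=\overline{\theta gw}$. For $k\in K_\theta$ we have $\overline{gwk}=h\,\theta\bar k$. Testing on $k_i^\theta$ and $\theta\overline{k_i^\theta}$ gives
$$wK_\theta\subset\ker T_g\quad\Longrightarrow\quad \frac w{z+i},\ \frac h{z+i}\in H^p. \tag{2}$$
Conversely, if $w,h\in N^+$ and $wK_\theta\subset L^p$, the same identity gives $wK_\theta\subset\ker T_g$. For $p=2$ this is in [CP1].

**Moving the spectrum.** The map $Uf(z)=z^{-2/p}f(-1/z)$ is an isometry of $H^p$ onto itself, and
$$U\ker T_g=\ker T_{\chi(x)g(-1/x)},\qquad \chi(x)=\overline{x^{-2/p}}\big/x^{-2/p}. \tag{3}$$
The unimodular factor $\chi$ does not depend on $g$, and $\chi=1$ when $p=2$. Using $U$ or a translation, we can move any point of $\sigma(\theta)$ to $0$.

## 3. Proofs of Theorem 1 and Corollary 2

**Proof of Theorem 1.** Write $T=T_{\theta g}$. Since $T_g=T_{\bar\theta}T$, we have $\ker T_g=T^{-1}(K_\theta)$. Under either (a) or (b), $wK_\theta\subset\ker T_g$. Hence
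$$Ak=T(wk)=P_+(\bar hk)$$
defines a bounded operator on $K_\theta$.

Condition (b) is equivalent to the bijectivity of $A$. Bijectivity clearly implies (b). Conversely, (b) gives $AK_\theta=T(\ker T_g)=K_\theta$. Thus $w$ is a nonzero element of $N^+$, by (2), and the directness of the sum makes $A$ injective.

*(a) ⇒ (b).* Let $\tilde h$ be outer with $|\tilde h|=\max(1,|h|)$ on $\mathbb R$. Since $|\tilde h|\le1+\|g\|_\infty|w|$, multiplication by $\tilde h$ is bounded from $K_\theta$ to $H^p$. With $y=\operatorname{Im}\lambda$, the usual pointwise bound in $H^p$ gives
$$|\tilde h(\lambda)|\,\frac{1-|\theta(\lambda)|^2}{2y}\le Cy^{-1/p}\|\tilde hk_\lambda^\theta\|_p\le \frac{C'}y .$$
So $\tilde h$ is bounded on $\{|\theta|\le\frac12\}$. Consequently $h/\tilde h\in H^\infty$ satisfies $\inf(|\theta|+|h/\tilde h|)>0$. Since $1/\tilde h\in H^\infty$, Carleson's corona theorem yields $\alpha,\beta\in H^\infty$ with $\alpha h+\beta\theta=1$.

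For $k\in K_\theta$,
$$T_{\bar\alpha}Ak=P_+(\overline{\alpha h}\,k)=k-P_+(\bar\beta\bar\theta k)=k.$$
Next write $\bar\alpha k=k_1+\bar f$, with $k_1=T_{\bar\alpha}k\in K_\theta$ and $f\in H^p$. Then $\overline{hf}=\bar\alpha\bar hk-\bar hk_1\in L^p$, so $hf\in H^p$. It follows that $Ak_1=P_+(\overline{\alpha h}\,k)=k$. Thus $A^{-1}=T_{\bar\alpha}|_{K_\theta}$. This proves (b), and the projection onto $wK_\theta$ is $wA^{-1}T=wT_{\bar\alpha\theta g}$.

*(b) ⇒ (a).* By (2), only the infimum needs proof. If $|\theta(\lambda)|\le\frac12$, then $\frac12|k_\lambda|\le|k^\theta_\lambda|\le\frac32|k_\lambda|$ on $\mathbb R$. Hence $\|hk_\lambda\|_p\le C\|k_\lambda\|_p$. Since $(h-h(\lambda))/(z-\lambda)\in H^p$,
$$Ak_\lambda^\theta=\overline{h(\lambda)}\,k_\lambda-\overline{\theta(\lambda)}\,P_+(\bar h\theta k_\lambda).$$
As $A$ is bounded below, $|h(\lambda)|+C|\theta(\lambda)|\ge c>0$ for all these $\lambda$. ∎

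**Proof of Corollary 2.** By the classical Wiener–Hopf factorisation of Hölder functions, $\theta g=b^m\gamma_1\bar\gamma_2$ on an open set $V\supset\sigma(\theta)$, where $m\in\mathbb Z$ and $\gamma_1^{\pm1},\gamma_2^{\pm1}\in H^\infty$.

Take a maximal $\varphi$ and put $w=(z-i)\varphi$. Then $h=\overline{\theta gw}$ is outer. Transferred to the disc, $w$ and $h$ lie in $H^1$, and $b^m\gamma_1w=\overline{h/\gamma_2}$ on $V$. By the reflection principle for $H^1$ functions, $\gamma_1w$ and $h/\gamma_2$ continue analytically across $V$. They have equal moduli there, and finitely many zeros on $\sigma(\theta)$.

If $\xi$ is such a zero, put $\zeta=b(\xi)$ and replace $\varphi$ by
$$\frac{\varphi}{\bar b-\bar\zeta}=-\frac{\zeta b\,\varphi}{b-\zeta}.$$
The new $w$ is bounded near $\xi$, so the new $\varphi$ lies in $N^+\cap L^p$. The new $h$ is $h/(b-\zeta)$, which is outer, so the new $\varphi$ is again maximal. After finitely many steps, $|w|$ and $|h|$ are bounded above and away from zero near $\sigma(\theta)$.

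A sequence along which $\theta\to0$ clusters only in $\mathbb C^+\cup\sigma(\theta)$. Therefore $\inf(|\theta|+|h|)>0$. For $k\in K_\theta$, reflection shows that $(z+i)k$ continues analytically across $\hat{\mathbb R}\setminus\sigma(\theta)$. It is thus bounded on $\hat{\mathbb R}$ outside any neighbourhood of $\sigma(\theta)$, and so $wk\in L^p$. Theorem 1 applies. ∎

## 4. A finite-dimensional obstruction

A *block* is a pair $(X,\nu)$, where $X=K_B$ for a nonconstant finite Blaschke product $B$, and $\nu$ is a finitely supported positive measure on $\mathbb R$ such that $\|\cdot\|_{L^p(\nu)}$ is a norm on $X$. We always give $X$ this norm. Thus $X$ is both a space of rational functions and a subspace of $L^p(\nu)$.

In this section, $c$ and $C$ denote positive constants depending only on $p$.

**Lemma 5.** *Let $p\ne2$ and $\gamma=|\frac14-\frac1{2p}|$. For each $N\ge64$ there is a block $(X,\nu)$ with the following properties.*

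*(a) Let $\mu$ be any positive Borel measure on $\mathbb R$ with $\|F\|_{L^p(\mu)}\le C_0\|F\|_X$ for $F\in X$. If $\Pi:L^p(\mu)\to X$ is linear and $\Pi F=F$ for $F\in X$, then $C_0\|\Pi\|\ge cN^\gamma$.*

*(b) If $p<2$ and a linear map $V:X^*\to L^q$ satisfies $\|L\|\le\|VL\|_q\le D\|L\|$ for all $L\in X^*$, then $D\ge cN^\gamma$.*

### Construction

Put $a=N^{1/4-1/(2p)}$. Let $\Omega=\{\pm1\}^N$, with the uniform probability. Let $\mathcal T$ be the set of words $v$ in the letters $\pm1$ of length $0\le|v|<N$. Put $m_v=2^{-|v|}$, so that $\sum_{|v|=k}m_v=1$.

For $v\in\mathcal T$, define the Haar function $H_v(\omega)=\omega_{|v|+1}$ if $\omega$ begins with $v$, and $H_v(\omega)=0$ otherwise. These functions are orthogonal, have mean zero, and satisfy $\int_\Omega H_v^2=m_v$.

For $0<\delta\le\frac14$ and $v\in\mathcal T\cup\Omega$ put
$$x_v=\sum_{j=1}^{|v|}v_j\delta^{j-1}\in[-\tfrac43,\tfrac43],\qquad \ell_v=\delta^{|v|}.$$
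If $v'$ strictly extends $v$, then
$$\Big|\frac{x_{v'}-x_v}{\ell_v}-v'_{|v|+1}\Big|\le\frac\delta{1-\delta}.$$
If neither word extends the other, then $|x_v-x_{v'}|\ge\delta^{-1}\max(\ell_v,\ell_{v'})$. In particular,
$$|x_v-x_{v'}|\ge\tfrac12\max(\ell_v,\ell_{v'})\qquad(v\ne v'). \tag{4}$$

Let $X$ be spanned by
$$e(z)=\frac1{1-i\delta z},\qquad f_v(z)=\frac{\ell_v}{z-x_v+i\delta\ell_v}\quad(v\in\mathcal T).$$
The poles are distinct and lie in the lower half-plane, so $X=K_B$ for a finite Blaschke product $B$. Let $\nu$ give mass $2^{-N}$ to each $x_\omega$, $\omega\in\Omega$, and mass $(a\delta)^pm_v$ to each $x_v$, $v\in\mathcal T$.

As $\delta\to0$, we have $e(x_\omega)\to1$ and $f_v(x_\omega)\to H_v(\omega)$. Also $f_v(x_v)=1/(i\delta)$, while $|f_v(x_{v'})|\le2$ for $v'\ne v$ and $|e|\le 1$ on $\mathbb R$. So for $F=c_*e+\sum_vc_vf_v$, the quantity $\|F\|_{L^p(\nu)}^p$ converges to
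$$\|F\|_0^p:=\Big\|c_*+\sum_vc_vH_v\Big\|_{L^p(\Omega)}^p+a^p\sum_vm_v|c_v|^p,$$
uniformly for bounded coefficients. Fix $\delta$ so small that the two norms agree within a factor $2$. Then $(X,\nu)$ is a block, and it suffices to prove (a) and (b) with the norm $\|\cdot\|_0$.

For a set $S\subset\{0,\dots,N-1\}$ with $s$ elements, and signs $\varepsilon_v=\pm1$, define
$$L_S(F)=\sum_{|v|\in S}\varepsilon_vm_v\,c_v(F).$$
Then
$$\|L_S\|\le\min\big(a^{-1}s^{1/q},\ Cs^{1/2}\big). \tag{5}$$
The first bound is Hölder's inequality. For the second, write
$$L_S(F)=\int_\Omega\Big(c_*+\sum_vc_vH_v\Big)\sum_{|v|\in S}\varepsilon_vH_v.$$
For fixed $\varepsilon$, the functions $\sum_{|v|=k}\varepsilon_vH_v$, $0\le k<N$, are independent uniform signs on $\Omega$. So Khintchine's inequality gives the bound.

### Proof of (a)

Multiplying $\mu$ by a constant, assume $\|F\|_{L^p(\mu)}\le\|F\|_0$ on $X$. Put $\Gamma=\|\Pi\|$. Let the $\varepsilon_v$ be independent uniform random signs.

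Split $f_v=f_v'+f_v''$, where $f'_v$ equals $f_v$ on $\{|x-x_v|<\ell_v/4\}$ and vanishes elsewhere. By (4), these intervals are disjoint. Put
$$U'_S=\sum_{|v|\in S}\varepsilon_vf_v',\qquad U''_S=\sum_{|v|\in S}\varepsilon_vf_v''.$$

We have $|f_v''(x)|\le\min(4,\ell_v/|x-x_v|)$, and the points $x_v$ with $|v|=k$ are $\delta^k$-separated. Hence $\sum_{|v|=k}|f_v''|^2\le C$ on $\mathbb R$. For $|x|\ge3$, this sum is at most $4\cdot 2^k\delta^{2k}/x^2\le4/x^2$. It is therefore at most $C|e(x)|^2$ everywhere. Since $\|e\|_{L^p(\mu)}\le1$, Khintchine's inequality gives
$$\mathbb E\|U''_S\|_{L^p(\mu)}\le Cs^{1/2}. \tag{6}$$

We also claim that
$$\sum_v\|f_v'\|_{L^p(\mu)}^p\le2a^pN. \tag{7}$$
For $p>2$, this follows from $\|f_v\|_0^p=(1+a^p)m_v$ and $a\ge1$. For $p<2$, disjointness and Jensen's inequality give, pointwise,
$$\sum_v|f_v'|^p\le\max_v|f_v|^p\le\mathbb E\Big|\sum_v\varepsilon_vf_v\Big|^p.$$
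The left side of (7) is therefore at most
$$\mathbb E\Big\|\sum_v\varepsilon_vf_v\Big\|_0^p\le N^{p/2}+a^pN.$$
Since $a^pN=N^{1/2+p/4}\ge N^{p/2}$, (7) follows.

As $\Pi f_v=f_v$, we have $N=\Sigma'+\Sigma''$, where
$$\Sigma'=\sum_vm_v\,c_v(\Pi f_v'),\qquad\Sigma''=\sum_vm_v\,c_v(\Pi f_v'').$$
For any partition of $\{0,\dots,N-1\}$ into sets $S$,
$$\Sigma'=\sum_S\mathbb E\,L_S(\Pi U'_S),\qquad \Sigma''=\sum_S\mathbb E\,L_S(\Pi U''_S).$$
We estimate the two sums by (5)–(7), using a different partition for each. Note that $\|U'_S\|_{L^p(\mu)}^p=\sum_{|v|\in S}\|f'_v\|_{L^p(\mu)}^p$ and $a^2=N^{1/2-1/p}$.

If $p>2$, use a single set for $\Sigma'$ and singletons for $\Sigma''$:
$$|\Sigma'|\le C\Gamma N^{1/2}\cdot aN^{1/p}=C\Gamma N/a,\qquad |\Sigma''|\le C\Gamma N/a.$$
Thus $\Gamma\ge ca=cN^\gamma$.

If $p<2$, use singletons for $\Sigma'$ and a single set for $\Sigma''$:
$$|\Sigma'|\le C\Gamma\sum_k\|U'_{\{k\}}\|_{L^p(\mu)}\le C\Gamma N^{1/q}\cdot aN^{1/p}=C\Gamma aN,$$
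$$|\Sigma''|\le C\Gamma a^{-1}N^{1/q}N^{1/2}=C\Gamma aN.$$
Thus $\Gamma\ge c/a=cN^\gamma$. ∎

### Proof of (b)

Put $L_k=\sum_{|v|=k}m_vc_v\in X^*$ and $F_k=\sum_{|v|=k}f_v\in X$. These systems are biorthogonal. Let $y_k=VL_k$. By (5), $\|y_k\|_q\le CD$, and $\|\sum_k\pm y_k\|_q\le Da^{-1}N^{1/q}$ for all choices of signs. Since $q>2$, averaging over the signs gives
$$\Big\|\Big(\sum_k|y_k|^2\Big)^{1/2}\Big\|_q\le Da^{-1}N^{1/q}.$$

Let $\xi_k$ be independent symmetric variables with values in $\{0,\pm1\}$ and $\mathbb P(\xi_k\ne0)=N^{-1/2}$. Rosenthal's inequality [Ro] states that, for independent centred variables $Y_k$ and $q>2$,
$$\mathbb E\Big|\sum_k Y_k\Big|^q\le C\Big(\sum_k\mathbb E|Y_k|^2\Big)^{q/2}+C\sum_k\mathbb E|Y_k|^q.$$
Apply it to $Y_k=\xi_ky_k(x)$ and integrate in $x$. Since $a^{-q}=N^{q/4-1/2}$,
$$\mathbb E\Big\|\sum_k\xi_ky_k\Big\|_q^q\le CD^q\big(N^{1-q/4}a^{-q}+N^{1/2}\big)\le CD^qN^{1/2}.$$

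By Chebyshev's inequality, $s=\sum_k\xi_k^2$ lies in $[\frac12\sqrt N,2\sqrt N]$ with probability at least $\frac12$. On this event,
$$\Big\|\sum_k\xi_kF_k\Big\|_0\le s^{1/2}+as^{1/p}\le CN^{1/4}.$$
The functional $\sum_k\xi_kL_k$ takes the value $s$ at this vector, so its norm is at least $cN^{1/4}$. Hence $D^qN^{1/2}\ge cN^{q/4}$, which gives $D\ge cN^{1/4-1/(2q)}=cN^\gamma$. ∎

## 5. Placing the blocks in one Toeplitz kernel

**Proposition 6.** *Let $\theta$ be inner and not a finite Blaschke product, and let $(X_n,\nu_n)_{n\ge1}$ be any sequence of blocks. There is a unimodular $g$ such that, with $K=\ker T_{\theta g}$ and $M=\ker T_g$, there are operators*
$$J_n:L^p(\nu_n)\to M,\qquad R_n:K\to X_n,\qquad\|J_n\|\le2,\quad\|R_n\|\le4,$$
*satisfying, for all $F\in X_n$,*
$$J_nF\in K,\qquad R_nJ_nF=F,\qquad J_nF=W_n\cdot(F\circ\psi_n).$$
*Here $W_n$ is a measurable function and $\psi_n$ is a conformal automorphism of $\mathbb C^+$.*

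The statement is invariant under translations and, by (3), under $z\mapsto-1/z$. So we assume $0\in\sigma(\theta)$. We need two lemmas.

**Lemma 7.** *Let $d\ge1$. There are maps $\tau_j(z)=(z-t_j)/r_j$, with real $t_j\to0$ and positive $r_j\to0$, and monic polynomials $Q_j$ of degree $d$, whose zeros lie in the open lower half-plane and tend to $0$, with the following property. There are linear maps $E_j$ from the polynomials of degree less than $d$ into $K_{\theta\circ\tau_j^{-1}}$ such that, for each such polynomial $P$,*
$$(x+i)E_jP\in L^\infty,\qquad\|E_jP-P/Q_j\|_p\to0.$$

*Proof.* Write $\theta_j=\theta\circ\tau_j^{-1}$. We choose distinct points $\zeta_{j,1},\dots,\zeta_{j,d}\in\mathbb C^+$ and put $Q_j=\prod_l(z-\bar\zeta_{j,l})$. Expanding $P/Q_j=\sum_lc_lk_{\zeta_{j,l}}$, we set $E_jP=\sum_lc_lk^{\theta_j}_{\zeta_{j,l}}$.

Suppose first that the zeros of $\theta$ accumulate at $0$. Take $t_j=0$ and $r_j=1/j$, and let the $\zeta_{j,l}$ be zeros of $\theta_j$ of modulus less than $1/j$. Then $E_jP=P/Q_j$.

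Otherwise the Blaschke part of $\theta$ is analytic at $0$. So the singular part $\theta_s$ tends to $0$ along some sequence $t'_m+ir'_m\to0$. Harnack's inequality for $-\log|\theta_s|$ shows that $\theta(t'_m+r'_mz)\to0$ for every $z\in\mathbb C^+$. Put $\zeta_{j,l}=il/j$. Since
$$\|k_\zeta^{\theta_j}-k_\zeta\|_p=|\theta_j(\zeta)|\,\|k_\zeta\|_p,$$
we can take $(t_j,r_j)=(t'_m,r'_m)$ with $m\ge j$ so large that $\|E_jP-P/Q_j\|_p<1/j$ for $P=1,z,\dots,z^{d-1}$. ∎

Let $\mathcal P$ be the set of pairs $(u,O)$ with $|u|=1$ a.e. and $O/(z+i)\in H^p$. It is complete for the metric
$$\Big\|\frac{u-u'}{x+i}\Big\|_p+\Big\|\frac{O-O'}{x+i}\Big\|_p .$$

**Lemma 8.** *Let $(u_j,O_j)\to(u,O)$ in $\mathcal P$. If $f_j\in\ker T_{u_j}$ and $f_j\to f$ weakly, then $f\in\ker T_u$. Consequently, if $R$ is a bounded finite-rank operator defined on $H^p$, the condition $\|R|_{\ker T_u}\|<2$ is open in $\mathcal P$.*

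*Proof.* For every $\phi\in L^q$ we have $u_j\phi\to u\phi$ in $L^q$. Hence $u_jf_j\to uf$ weakly, and so $\overline{uf}\in H^p$.

Now suppose $\|R|_{\ker T_{u_j}}\|\ge2$ for all $j$. Choose unit vectors $f_j\in\ker T_{u_j}$ with $\|Rf_j\|\ge2-1/j$. A subsequence converges weakly to some $f\in\ker T_u$ with $\|f\|_p\le1$. Since $R$ has finite rank, $\|Rf\|\ge2$. ∎

### Proof of Proposition 6

We inductively construct:

* finite Blaschke products $I_n$, each dividing the next;
* rational functions $O_n$, invertible in $H^\infty$;
* nested closed balls $\mathcal B_n\subset\mathcal P$ of positive radius at most $2^{-n}$, centred at $(u_n,O_n)$, where $u_n=\bar I_n\bar O_n/O_n$.

Start with $I_0=O_0=1$ and radius $1$. At stage $n$, write $(X,\nu)=(X_n,\nu_n)$ and $X=K_B$ with $B(\infty)=1$. After translating the block, we may assume $0\notin\Lambda:=\operatorname{supp}\nu$. Let $d=\#\Lambda$.

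We shall twice use the fact that, if seminorms on a finite-dimensional space converge pointwise to a norm, their ratios to that norm converge to $1$ uniformly.

**Step 1: realising $\nu$ by a rational weight.** The functions $P/z^d$ with $\deg P<d$ take arbitrary values on $\Lambda$. Choose a space $Y$ of such functions so that restriction to $\Lambda$ is a bijection of $Z=X\oplus Y$ onto $L^p(\nu)$. We identify $Z$ with $L^p(\nu)$.

For positive numbers $\eta$ and $y_s$, $s\in\Lambda$, put
$$\Delta(z)=\prod_{s\in\Lambda}(z-s+i\eta y_s),\qquad G=z^d/\Delta.$$
For $F\in Z$, the function $z^dF$ is continuous on $\mathbb R$ and is $O(|x|^{d-1})$ at infinity. Away from $\Lambda$, the integral of $|GF|^p$ stays bounded as $\eta\to0$. Substituting $x=s+\eta y_st$ near each $s\in\Lambda$ therefore gives
$$\lim_{\eta\to0}\eta^{p-1}\|GF\|_p^p=\sum_{s\in\Lambda}A_sy_s^{1-p}|F(s)|^p,$$
where
$$A_s=|s|^{dp}\prod_{s'\ne s}|s-s'|^{-p}\int_{\mathbb R}(1+t^2)^{-p/2}\,dt>0.$$
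Choose $y_s$ so that $A_sy_s^{1-p}=\nu(\{s\})$. Then fix $\eta$ so small that, with $\kappa=\eta^{1/q}$,
$$\tfrac23\|F\|_Z\le\kappa\|GF\|_p\le\tfrac32\|F\|_Z\qquad(F\in Z). \tag{8}$$

**Step 2: shrinking the block towards $0$.** Take $\tau_j,Q_j,E_j$ from Lemma 7. The rational functions $G_j=Q_j/\Delta$ are invertible in $H^\infty$ and converge to $G$ uniformly on $\mathbb R$. Put
$$I^{(j)}=I_{n-1}\cdot(B\circ\tau_j),\qquad O^{(j)}=O_{n-1}\cdot(G_j\circ\tau_j),\qquad u^{(j)}=\overline{I^{(j)}O^{(j)}}\big/O^{(j)}.$$
For real $x\ne0$ we have $\tau_j(x)\to\infty$. So $B\circ\tau_j$ and $G_j\circ\tau_j$ tend to $1$ boundedly a.e., and
$$(u^{(j)},O^{(j)})\to(u_{n-1},O_{n-1})\quad\text{in }\mathcal P. \tag{9}$$

Let $D_jf=r_j^{-1/p}f\circ\tau_j$, an isometry of $L^p$. For $F=F_X+P/z^d\in X\oplus Y$ define
$$\Phi^{(j)}F=\frac{\kappa}{O_{n-1}(0)}\,D_j(F_X+E_jP).$$
Then
$$\Phi^{(j)}X=K_{B\circ\tau_j},\qquad\Phi^{(j)}Y\subset K_\theta,\qquad(x+i)\Phi^{(j)}Z\subset L^\infty. \tag{10}$$

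Since $G_jP/Q_j=GP/z^d$, Lemma 7 gives $G_j(F_X+E_jP)\to GF$ in $L^p$. As $O_{n-1}$ is bounded and continuous at $0$, it follows that
$$\|O^{(j)}\Phi^{(j)}F-\kappa D_j(GF)\|_p\to0.$$
Also $O^{(j)}F_0\to O_{n-1}F_0$ in $L^p$ for each $F_0\in K_{I_{n-1}}$.

For any $f_0,f\in L^p$ we have $\|f_0+D_jf\|_p^p\to\|f_0\|_p^p+\|f\|_p^p$. To see this, approximate $f_0$ by functions vanishing near $0$, and $f$ by functions of compact support. Therefore
$$\|O^{(j)}(F_0+\Phi^{(j)}F)\|_p^p\to\|O_{n-1}F_0\|_p^p+\kappa^p\|GF\|_p^p.$$
The limit is the $p$-th power of a norm on the finite-dimensional space $K_{I_{n-1}}\times Z$. By (8), for all large $j$,
$$\|O^{(j)}\Phi^{(j)}F\|_p\le\tfrac53\|F\|_Z,\qquad\|F\|_Z\le\tfrac53\|O^{(j)}(F_0+\Phi^{(j)}F)\|_p \tag{11}$$
for all $F_0\in K_{I_{n-1}}$ and $F\in Z$.

Using (9), fix such a $j$ for which $(u^{(j)},O^{(j)})$ lies in the interior of $\mathcal B_{n-1}$. Call the resulting objects $I_n,O_n,u_n,\Phi_n$.

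**Step 3: making the estimates stable.** By (11), the sum $K_{I_{n-1}}+\Phi_nX\subset K_{I_n}$ is direct. Counting dimensions gives
$$\ker T_{u_n}=O_nK_{I_n}=O_n(K_{I_{n-1}}\oplus\Phi_nX).$$
On this space define $\tilde R_n\big(O_n(F_0+\Phi_nF)\big)=F$. Its norm is at most $\frac53$ by (11). Extend it to a bounded operator $\tilde R_n:H^p\to X$; the norm of the extension plays no role.

Consider the following conditions on $(u,O)\in\mathcal P$:
$$\|\tilde R_n|_{\ker T_u}\|<2,\qquad\|O\Phi_n\|_{L^p(\nu_n)\to H^p}<2,\qquad\|\tilde R_nO\Phi_n-\mathrm{id}\|_{X_n\to X_n}<\tfrac12. \tag{12}$$
They hold at $(u_n,O_n)$. The first is open by Lemma 8, and the other two are open by the last part of (10). Choose $\mathcal B_n\subset\mathcal B_{n-1}$ so small that (12) holds throughout $\mathcal B_n$. This completes the induction.

**Step 4: the limit.** The centres converge to a point $(u,O)\in\bigcap_n\mathcal B_n$, which satisfies (12) for every $n$. Put $g=\bar\theta u$ and $J_n=O\Phi_n$. For $m\ge n$, (10) gives
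$$O_m\Phi_nX_n\subset O_mK_{I_m}=\ker T_{u_m},\qquad O_m\Phi_nL^p(\nu_n)\subset O_mK_{\theta I_m}=\ker T_{\bar\theta u_m}.$$
As $m\to\infty$, $O_m\Phi_nF\to J_nF$ in $H^p$. By Lemma 8, $J_nX_n\subset K$ and $J_nL^p(\nu_n)\subset M$.

Finally put $R_n=(\tilde R_nJ_n|_{X_n})^{-1}\tilde R_n|_K$. Then $R_nJ_n=\mathrm{id}$ on $X_n$, and (12) gives $\|J_n\|\le2$ and $\|R_n\|\le4$. The form of $J_n$ on $X_n$ follows from the definition of $\Phi_n$. ∎

## 6. Proof of Theorem 3

Apply Proposition 6 to the blocks of Lemma 5, with $N=n+63$.

**(i)** Suppose $\mathcal Q$ is a bounded projection of $M$ onto $K$. Then $\Pi=R_n\mathcal QJ_n$ maps $L^p(\nu_n)$ to $X_n$, is the identity on $X_n$, and has norm at most $8\|\mathcal Q\|$. For large $n$ this contradicts Lemma 5(a) with $\mu=\nu_n$.

**(ii)** Suppose $K=wK_\Theta$. Since $K$ contains a nonzero $H^p$ function, $w\ne0$ a.e. Multiplication by $w$ is then an isomorphism of $K_\Theta$ onto $K$. Let $C_1$ bound its norm and that of its inverse.

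Let $\mu_n$ be the image of the measure $|W_n/w|^p\,dx$ under $\psi_n$. Then
$$V_nF=\frac{W_n}{w}\,(F\circ\psi_n)$$
is an isometry of $L^p(\mu_n)$ into $L^p$. For $F\in X_n$ we have $V_nF=(J_nF)/w\in K_\Theta$, so $\|F\|_{L^p(\mu_n)}\le2C_1\|F\|_{X_n}$. The operator
$$\Pi F=R_n\big(w\,P_\Theta V_nF\big)$$
maps $L^p(\mu_n)$ to $X_n$, is the identity on $X_n$, and has norm at most $4C_1\|P_\Theta\|$. For large $n$ this contradicts Lemma 5(a) with $\mu=\mu_n$.

**(iii)** Let $p<2$, and suppose $\mathcal Q:L^p\to K$ is a bounded surjection. By the open mapping theorem applied to $J_nF$, each $F\in X_n$ equals $R_n\mathcal Qf$ for some $f$ with $\|f\|_p\le C_2\|F\|$, where $C_2$ is independent of $n$. Hence
$$C_2^{-1}\|L\|\le\|(R_n\mathcal Q)^*L\|_q\le4\|\mathcal Q\|\,\|L\|\qquad(L\in X_n^*).$$
For large $n$ this contradicts Lemma 5(b).

Every model space is a bounded image of $L^p$. If $K=\sum_{l=1}^mw_lK_{\Theta_l}$, then $K$ is a bounded image of $(L^p)^m\cong L^p$. This proves the remaining assertions. ∎

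## 7. Proof of Theorem 4

Theorem 1 gives (a) ⇒ (b). Also (a) ⇒ (c), because $T_{\theta g}$ embeds $\ker T_g/\ker T_{\theta g}$ in the finite-dimensional space $K_\theta$.

Suppose (1) holds with $w\neq0$. By (2), $w\neq0$ a.e., so $(f,k)\mapsto f+wk$ is a bounded bijection of $\ker T_{\theta g}\times K_\theta$ onto $\ker T_g$. Hence $\ker T_{\theta g}$ is complemented in $\ker T_g$, as it also is if $w=0$. For $w\ne0$ we also obtain
$$\|wk\|_p\asymp\|k\|_p\qquad(k\in K_\theta). \tag{13}$$
For $p\ne2$, Theorem 3(i) now shows that (b) and (c) both fail when (a) fails.

It remains to disprove (b) when $p=2$ and $\theta$ is not a finite Blaschke product. For $p=2$, both translations and $U$ preserve the form of (1). So we may assume that $\theta(\lambda_m)\to0$ for some sequence $\lambda_m\to0$. Let $\pi_m=|k_{\lambda_m}|^2/\|k_{\lambda_m}\|_2^2$ be the corresponding Poisson kernels.

There is a nonnegative $\rho\in L^1$ with
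$$\liminf_m\int\rho\,\pi_m=0,\qquad\limsup_m\int\rho\,\pi_m=\infty. \tag{14}$$
This follows from Baire's theorem in the positive cone of $L^1$. The set where $\int\rho\pi_m<1/n$ for some $m>n$ is open, and it is dense because it contains every $\rho$ vanishing near $0$. The set where $\int\rho\pi_m>n$ for some $m>n$ is open, and it is dense because $\|\pi_m\|_\infty\to\infty$.

Let $O$ be outer with $|O|^2=1+\rho$, and define $g$ by $\theta g=\bar b\,\bar O/O$. Then $1/O\in H^\infty$ and $O/(z+i)\in H^2$. If $f\in\ker T_{\theta g}$, then $f/O\in K_b$. Thus $\ker T_{\theta g}$ is spanned by $O/(z+i)$, while $\ker T_g$ also contains $\theta O/(z+i)$.

Suppose (1) holds; necessarily $w\neq0$. By (2), the function $f=w/((z+i)O)$ lies in $H^2$, and so does
$$b^2\bar f=\frac h{(z+i)O}.$$
Hence $f\in K_{b^2}$, that is,
$$w=O\ell,\qquad\ell=c_0+c_1b, \tag{15}$$
for some constants $c_0,c_1$. Testing (13) on $k^\theta_{\lambda_m}$ shows that
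$$\int|\ell|^2(1+\rho)\,\pi_m$$
is bounded above and away from zero for large $m$. But by (14), its lower limit is $0$ if $\ell(0)=0$, and its upper limit is $\infty$ if $\ell(0)\neq0$. This contradiction completes the proof. ∎

**Remark (orthogonality).** It is asked in [CMP, Remark 6.8] whether, for $p=2$ and a finite Blaschke product $\theta$, the multiplier can be chosen to make (1) orthogonal. In general it cannot. Take $\theta=b^2$, $O=2+b^2$ and $\theta g=\bar b\,\bar O/O$. As above, any $w$ satisfying (1) is nonzero and has the form (15). Since $|O|^2=5+2b^2+2\bar b^2$, the inner products of $w/(z+i)$ and $wb/(z+i)$ with $O/(z+i)$ are $5\pi c_0$ and $2\pi c_1$. Both vanish only if $w=0$.
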